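\documentclass{amsart}

\title[Skew-primitive elements and the $R$-matrix presentation]{Skew-primitive elements and the $R$-matrix presentation of a quantized enveloping algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\End}{\mathrm{End}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mbI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
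\newcommand{\mbbL}{\mathbb{L}}
\newcommand{\mrL}{\mathrm{L}}
\newcommand{\mrR}{\mathrm{R}}
\newcommand{\msQ}{\mathsf{Q}}
\newcommand{\scL}{\mathcal{L}}
\newcommand{\scE}{\mathcal{E}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\Lz}{\mathscr{L}}
\newcommand{\Rd}{\mathscr{D}}
\newcommand{\URg}{\mathbf{U}_{\mathrm{R}}^{\lambda}(\mathfrak{g})}
\newcommand{\bUqg}{\mathbf{U}_q^\lambda(\mathfrak{g})}
\newcommand{\sbinom}[2]{\begin{bmatrix}{#1}\\{#2}\end{bmatrix}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $\mfg$ be a complex simple Lie algebra and let $V$ be the irreducible type $1$ representation of $U_q(\mfg)$ with nonzero dominant integral highest weight $\lambda$. Rupert and Wendlandt proved that the Hopf algebra $\URg$ defined by the $R$-matrix of $V$ is $U_q(\mfg)$ with one invertible Cartan element adjoined. We give a short proof of their theorem, for all $\mfg$ and $\lambda$, in which no Chevalley generators are constructed and no $q$-Serre relation is checked. If the natural map from $\URg$ to the quantized enveloping algebra had a nonzero kernel, that kernel would contain a skew-primitive element of nonzero weight. One diagonal entry of the defining matrix equations rules this out.
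\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}

This note concerns the theorem of Rupert and Wendlandt \cite{RW} which recovers the quantized enveloping algebra $U_q(\mfg)$ of a complex simple Lie algebra $\mfg$, defined over $\Q(q)$, from the $R$-matrix $\mrR$ of one irreducible representation. The construction of Faddeev, Reshetikhin and Takhtajan \cite{FRT} attaches to $\mrR$ an algebra generated by the coefficients of two triangular matrices $\mrL^+$ and $\mrL^-$ which satisfy
\begin{equation}\label{RLL}
\mrR\mrL_1^\pm \mrL_2^\pm =\mrL_2^\pm \mrL_1^\pm \mrR \quad \text{ and }\quad
\mrR \mrL_1^+ \mrL_2^-=\mrL_2^-\mrL_1^+\mrR.
\end{equation}
It is standard that the universal $R$-matrix produces such matrices over a slight enlargement of $U_q(\mfg)$. The difficulty is to show that the resulting presentation is complete. In \cite{RW}, this is done by locating Chevalley generators in the $R$-matrix algebra, proving that they generate it, and deriving the $q$-Serre relations from \eqref{RLL}. Our purpose is to show that all three steps can be omitted.

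\subsection{Main result}\label{ssec:results}

Fix a nonzero dominant integral weight $\lambda$, let $V$ be the irreducible type $1$ module with this highest weight, and let $\mrR\in\End(V\otimes V)$ be its $R$-matrix \eqref{R:def}. The algebra $\URg$ is defined by \eqref{RLL}, the triangularity of $\mrL^\pm$, and the condition that the weight zero parts of $\mrL^+$ and $\mrL^-$ be inverse to each other; see Definition \ref{D:URg}. Write $\msQ$ for the root lattice, and $U_q^\lambda(\mfg)$ for the quantized enveloping algebra whose Cartan part is indexed by the lattice generated by the weights of $V$. The remaining notation is fixed in Section \ref{sec:Prelim}. The following is Theorem 1 of \cite{RW}; it is proved below as Proposition \ref{P:pres} and Theorem \ref{T:main}.

\begin{theoremintro}\label{T:intro}
The algebra $\URg$ is a $\msQ$-graded Hopf algebra, and it admits an injective homomorphism of $\msQ$-graded Hopf algebras
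\begin{equation*}
\Upsilon:\URg \hookrightarrow U_q^{\lambda}(\mfg)\otimes \Q(q)[v^{\pm 1}].
\end{equation*}
The image of $\Upsilon$ is the algebra $\bUqg$ of Definition \ref{D:bUqg}. It has a presentation with generators $\xi_\lambda^\pm$ and $\xi_i^\pm,x_i^\pm$ $(i\in \mbI)$ and relations
\begin{gather}
\xi_i^\pm\xi_i^\mp=1=\xi_\lambda^\pm\xi_\lambda^\mp, \quad[\xi_i^\pm, \xi_j^\pm]=0=[\xi_i^\pm,\xi_\lambda^\pm],\label{rel:1}
\\
\xi_i^+ x_j^\pm \xi_i^-=q^{\pm (\alpha_i,\alpha_j)}x_j^\pm, \quad \xi_\lambda^+ x_j^\pm \xi_\lambda^-=q^{\pm (\lambda,\alpha_j)}x_j^\pm,\label{rel:2}
\\
[x_i^+,x_j^-]=\delta_{ij}\frac{\xi_i^+-\xi_i^-}{q_i-q_i^{-1}},\label{rel:3}
\\
\sum_{b=0}^{1-a_{ij}}(-1)^b \sbinom{1-a_{ij}}{b}_{q_i} (x_i^\pm)^b x_j^\pm (x_i^\pm)^{1-a_{ij}-b}=0 \quad (i\neq j).\label{rel:4}
\end{gather}
\end{theoremintro}

For the vector representations of the classical Lie algebras, results of this kind go back to \cite{FRT}, to Ding and Frenkel \cite{DF} and to Hayaishi and Miki \cite{HM}. The seven dimensional representation in type $\mathsf{G}_2$ was studied by Sasaki \cite{Sa}. Over $\mathbb{C}[\![\hbar]\!]$, arbitrary representations were treated by Gautam, Rupert and Wendlandt \cite{GRW}, by reduction to the classical limit. More recently, Hong and Tsymbaliuk \cite{HT} proved analogues for the vector representations of the general linear and orthosymplectic quantum supergroups. They construct a surjection from the Drinfeld--Jimbo algebra onto the $R$-matrix algebra, and deduce its injectivity from the non-degeneracy of a skew pairing. The proof in \cite{RW} is the only earlier one known to us which covers every $\mfg$ and $\lambda$ over $\Q(q)$.

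\subsection{The kernel of \texorpdfstring{$\Upsilon$}{Upsilon}}\label{ssec:kernel}

We use the same map $\Upsilon$ as \cite{RW}, but study its kernel instead of building its inverse. There is a representation $\rho$ of $\URg$ on $V$, factoring through $\Upsilon$, for which \eqref{RLL} is equivalent to
\begin{equation*}
(\rho\otimes \Id)(\Delta(x))\,\mrL^\pm=\mrL^\pm\,(\rho\otimes \Id)(\Delta^{\op}(x))\quad \forall\; x\in \URg.
\end{equation*}
Suppose that $x\in\Ker(\Upsilon)$ is skew-primitive, say $\Delta(x)=g\otimes x+x\otimes h$ with $g,h$ grouplike. The identity then reduces to
\begin{equation*}
(\rho(g)\otimes x)\,\mrL^\pm=\mrL^\pm\,(\rho(h)\otimes x).
\end{equation*}
The diagonal entries of $\mrL^+$ and $\mrL^-$ are mutually inverse elements $\ell_\mu$ and $\ell_\mu^{-1}$. Comparing the two signs shows that $x$ commutes with every $\ell_\mu^2$, and so has weight zero (Proposition \ref{P:key}). On the other hand, if $\Upsilon$ failed to be injective on the positive or the negative part of $\URg$, then an element of least height in the kernel would be skew-primitive of nonzero weight (Proposition \ref{P:halves}). The triangular decomposition of $U_q^\lambda(\mfg)$ now gives the theorem.

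\subsection{Remarks}\label{ssec:remarks}

The argument just described replaces the recursive analysis of the components of $\mrL^\pm$ in \cite[\S4.4]{RW}. It also replaces the derivation of the $q$-Serre relations in \cite[\S5.2]{RW}, which uses matrix equations on all tensor powers of $V$ and the faithfulness of their direct sum. The transpose of $\mrR$ and the Chevalley involution of $\URg$ are not needed either. We assume only the textbook facts stated in Sections \ref{ssec:Uqg}--\ref{ssec:R}, which are also assumed in \cite{RW}, and no result of \cite{RW} is used. The formulas for $\Upsilon^{-1}$ found there follow at the end; see Corollary \ref{C:inverse}.

Several ingredients are taken from earlier work. The definitions, including those of $\Upsilon$ and of the matrices $\mbbL^\pm$, are from \cite{RW}, and Proposition \ref{P:L} is the usual construction of $L$-operators \cite{FRT}, \cite[\S8.5]{KS}. Proposition \ref{P:diag} is due to Rupert and Wendlandt \cite[\S4.3]{RW}; our proof is a condensed form of theirs which avoids tensor powers. Lemma \ref{L:int} is a variant of the computation showing that the bialgebras of \cite{FRT} are coquasitriangular; see \cite[\S VIII.6]{Ka}. Testing the injectivity of a coalgebra map on primitive or skew-primitive elements is a classical device of Milnor--Moore \cite{MM} and Heyneman--Radford (see \cite[\S5.3]{Mo}), and we prove the case that we need.

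The new point is Proposition \ref{P:key}, and its use to control $\Ker(\Upsilon)$. It has two precursors. The scalar $q^{(\mu,\beta)}-q^{-(\mu,\beta)}$ which ends its proof also drives the recursion in \cite[\S4.4]{RW}. In addition, the classical $r$-matrix and its flip are compared in a similar way in \cite[\S3.4]{GRW}, following \cite[Lem.~4.2]{We}.

\subsection{Outline}

Section \ref{sec:Prelim} fixes conventions and rewrites \eqref{RLL} as an intertwining property. Section \ref{sec:bUqg} gives the presentation of $\bUqg$ and its $L$-operators. In Section \ref{sec:URg} we define $\URg$ and $\Upsilon$, and prove the vanishing result for skew-primitive elements. The injectivity of $\Upsilon$ is deduced in Section \ref{sec:iso}.

\section{Preliminaries on \texorpdfstring{$U_q(\mfg)$}{Uq(g)}}\label{sec:Prelim}

All algebras are unital and associative over $\Q(q)$.

\subsection{The Hopf algebra \texorpdfstring{$U_q^\scE(\mfg)$}{Uq(g)}}\label{ssec:Uqg}

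Let $\{\alpha_i\}_{i\in\mbI}\subset\mfh^\ast$ be the simple roots of $\mfg$ and $(a_{ij})$ its Cartan matrix. The invariant form $(\,,\,)$ is scaled so that short roots have square length $2$, and $q_i=q^{(\alpha_i,\alpha_i)/2}$. We write $\msQ\subset\Lambda$ for the root and weight lattices, and $\msQ_\pm=\pm\sum_i\Z_{\geq0}\alpha_i$. The \emph{height} of $\sum_i n_i\alpha_i\in\msQ_\pm$ is $\sum_i|n_i|$.

For a lattice $\msQ\subset\scE\subset\Lambda$, the algebra $U_q^\scE(\mfg)$ has generators $E_i,F_i$ $(i\in\mbI)$ and $K_\mu$ $(\mu\in\scE)$. With $K_i=K_{\alpha_i}$, its relations are
\begin{gather*}
K_0=1,\quad K_\mu K_\gamma=K_{\mu+\gamma},\quad [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},\\
K_\mu E_jK_\mu^{-1}=q^{(\mu,\alpha_j)}E_j,\quad K_\mu F_jK_\mu^{-1}=q^{-(\mu,\alpha_j)}F_j,
\end{gather*}
together with \eqref{rel:4} for $x_i^+=E_i$ and $x_i^-=F_i$. It is a $\msQ$-graded Hopf algebra in which $E_i$, $F_i$ and $K_\mu$ have degrees $\alpha_i$, $-\alpha_i$ and $0$, each $K_\mu$ is grouplike, and
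\begin{equation*}
\Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\quad \Delta(F_i)=F_i\otimes 1+K_i^{-1}\otimes F_i.
\end{equation*}
The Chevalley involution is the algebra automorphism $\omega$ with $\omega(E_i)=-F_i$, $\omega(F_i)=-E_i$ and $\omega(K_\mu)=K_{-\mu}$. It satisfies
\begin{equation}\label{omega}
\Delta\circ\omega=(\omega\otimes\omega)\circ\Delta^{\op}.
\end{equation}

Let $U_q(\mfn^+)$, $U_q(\mfn^-)$ and $U_q^\scE(\mfh)$ be the subalgebras generated by the $E_i$, the $F_i$ and the $K_\mu$, respectively. By the triangular decomposition (\cite[\S3.2]{Lu}, \cite[Ch.~4]{Ja}), the first two are presented by \eqref{rel:4}, the $K_\mu$ form a basis of the third, and multiplication is a linear isomorphism
\begin{equation}\label{TD}
U_q(\mfn^+)\otimes U_q^\scE(\mfh)\otimes U_q(\mfn^-)\xrightarrow{\ \sim\ } U_q^\scE(\mfg).
\end{equation}
In particular, $U_q(\mfg):=U_q^\msQ(\mfg)$ is a Hopf subalgebra of $U_q^\scE(\mfg)$.

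\subsection{The representation \texorpdfstring{$V$}{V}}\label{ssec:V}

Let $\pi:U_q(\mfg)\to\End(V)$ be the finite-dimensional irreducible type $1$ representation with highest weight $\lambda\neq0$, and let $\Lambda_\lambda$ be its set of weights. Thus $K_\beta$ acts on the weight space $V_\mu$ by $q^{(\beta,\mu)}$. By \cite[Ch.~5]{Ja}, the space $V_\lambda$ is a line, $V=U_q(\mfn^-)V_\lambda$, and $\Lambda_\lambda$ is stable under the Weyl group. That group acts irreducibly on $\mfh^\ast$, so $\Lambda_\lambda$ spans $\mfh^\ast$. Therefore
\begin{equation}\label{span}
\text{for each nonzero $\beta\in\msQ$ there is $\mu\in\Lambda_\lambda$ with $(\mu,\beta)\neq0$.}
\end{equation}
Taking $\beta=\alpha_i$ gives $\pi(K_i)\neq\pi(K_i)^{-1}$, and hence $\pi(E_i)\neq0\neq\pi(F_i)$. So each $\alpha_i$ is a difference of two weights, and $\Lambda_\lambda$ generates the lattice $\msQ+\Z\lambda$. We write $U_q^\lambda(\mfg)$ and $U_q^\lambda(\mfh)$ for the algebras attached to this lattice.

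Let $\End(V)_\beta$ consist of the operators which send each $V_\mu$ into $V_{\mu+\beta}$. For an algebra $A$ and a matrix $T=\sum_r X_r\otimes a_r\in\End(V)\otimes A$, we denote by $T_\beta$ the component of $T$ in $\End(V)_\beta\otimes A$, and we set
\begin{gather*}
T_1=\sum_r X_r\otimes I\otimes a_r,\quad T_2=\sum_r I\otimes X_r\otimes a_r,\\
T_{[1]}=\sum_r X_r\otimes a_r\otimes 1,\quad T_{[2]}=\sum_r X_r\otimes 1\otimes a_r.
\end{gather*}
A linear map $f$ defined on $A$ is applied to $T$ entrywise: $f(T)=\sum_r X_r\otimes f(a_r)$.

\subsection{\texorpdfstring{$R$}{R}-matrices}\label{ssec:R}

Let $\Psi$ be the algebra automorphism of $U_q(\mfg)^{\otimes2}$ given by
\begin{equation*}
\Psi(x\otimes y)=xK_{-\gamma}\otimes K_{-\beta}\,y\quad \forall\; x\in U_q(\mfg)_\beta,\ y\in U_q(\mfg)_\gamma.
\end{equation*}
It commutes with the flip of tensor factors. The quasi $R$-matrix is a formal sum $\sR=\sum_{\nu\in\msQ_+}\sR_\nu$, where $\sR_\nu\in U_q(\mfn^+)_\nu\otimes U_q(\mfn^-)_{-\nu}$, which satisfies
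\begin{gather}
\sR_0=1,\quad \sR_{\alpha_i}=(q_i-q_i^{-1})E_i\otimes F_i,\label{R:low}\\
\sR\,\Delta(x)=\Psi(\Delta^{\op}(x))\,\sR\quad\forall\;x\in U_q(\mfg),\label{R:int}\\
(\Id\otimes\Delta)(\sR)=\Psi_{12}(\sR_{13})\,\sR_{12},\quad
(\Delta\otimes\Id)(\sR)=\Psi_{23}(\sR_{13})\,\sR_{23}.\label{R:cop}
\end{gather}
See \cite[Thm.~4.1.2, \S4.2]{Lu} or \cite[Ch.~7]{Ja}. Both books use the opposite coproduct, and their element $\Theta$ is $\sR_{21}^{-1}$. The $R$-matrix of $V$ is
\begin{equation}\label{R:def}
\mrR=\Rd\cdot(\pi\otimes\pi)(\sR),\quad\text{ where }\quad
\Rd=\sum_{\mu,\gamma\in\Lambda_\lambda}q^{(\mu,\gamma)-(\lambda,\lambda)}\Id_{V_\mu}\otimes\Id_{V_\gamma}.
\end{equation}

\subsection{The matrix equations as an intertwining property}\label{ssec:int}

Given a bialgebra $A$ and a representation $\rho:A\to\End(V)$, put
\begin{equation*}
\Delta_\rho=(\rho\otimes\Id)\circ\Delta\quad\text{ and }\quad\Delta_\rho^{\op}=(\rho\otimes\Id)\circ\Delta^{\op}.
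\end{equation*}
One direction of the next lemma will give the existence of $\Upsilon$, and the other will give its injectivity.

\begin{lemma}\label{L:int}
Suppose that $A$ is generated as an algebra by the coefficients of two matrices $T^\pm\in\End(V)\otimes A$ such that
\begin{equation*}
\Delta(T^\pm)=T^\pm_{[1]}T^\pm_{[2]},\quad \rho(T^+)=\mrR,\quad\rho(T^-)=\mrR_{21}^{-1}.
\end{equation*}
Then $T^+$ and $T^-$ satisfy the equations \eqref{RLL} if and only if, for both signs,
\begin{equation}\label{int}
\Delta_\rho(x)\,T^\pm=T^\pm\,\Delta_\rho^{\op}(x)\quad\forall\;x\in A.
\end{equation}
\end{lemma}

\begin{proof}
The elements $x$ satisfying \eqref{int} form a subalgebra, so it suffices to consider the coefficients of $T^+$ and of $T^-$. For these, \eqref{int} reads
\begin{equation*}
\mrR\, T_1^+T_2^\pm=T_2^\pm T_1^+\,\mrR\quad\text{ and }\quad
\mrR_{21}^{-1}T_1^-T_2^\pm=T_2^\pm T_1^-\mrR_{21}^{-1},
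\end{equation*}
respectively. After the two copies of $\End(V)$ are exchanged, the second pair of equations becomes $\mrR\,T_1^\pm T_2^-=T_2^-T_1^\pm\,\mrR$. The two pairs together are exactly \eqref{RLL}.
\end{proof}

\section{The quantum enveloping algebra \texorpdfstring{$\bUqg$}{Uq-lambda(g)}}\label{sec:bUqg}

This section describes the target of $\Upsilon$ and the matrices to which $\mrL^\pm$ will be sent.

\subsection{Definition and presentation}

We regard $U_q^\lambda(\mfg)\otimes\Q(q)[v^{\pm1}]$ as a $\msQ$-graded Hopf algebra, with $v$ grouplike of degree zero.

\begin{definition}\label{D:bUqg}
Let $\bUqg\subset U_q^\lambda(\mfg)\otimes\Q(q)[v^{\pm1}]$ be the subalgebra generated by all $E_i$, $F_i$ and $(K_\mu v^{-1})^{\pm1}$, where $i\in\mbI$ and $\mu\in\Lambda_\lambda$.
\end{definition}

Each $\alpha_i$ is a difference of weights and $\Lambda_\lambda\subset\lambda+\msQ$. Hence $\bUqg$ is also generated by $U_q(\mfg)$ and the grouplike elements $(K_\lambda v^{-1})^{\pm1}$, and so it is a graded Hopf subalgebra.

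\begin{proposition}\label{P:pres}
Let $B$ be the algebra defined by \eqref{rel:1}--\eqref{rel:4}. There is an isomorphism $\varphi:B\to\bUqg$ such that
\begin{equation*}
x_i^+\mapsto E_i,\quad x_i^-\mapsto F_i,\quad \xi_i^\pm\mapsto K_i^{\pm1},\quad \xi_\lambda^\pm\mapsto(K_\lambda v^{-1})^{\pm1}.
\end{equation*}
\end{proposition}

\begin{proof}
The listed images satisfy the relations and generate $\bUqg$, so $\varphi$ exists and is surjective. The relations also provide a homomorphism $\jmath:U_q(\mfg)\to B$ which sends $E_i,F_i,K_i^{\pm1}$ to $x_i^+,x_i^-,\xi_i^\pm$. By \eqref{rel:1} and \eqref{rel:2}, any element of $B$ is a finite sum $\sum_{n\in\Z}\jmath(u_n)(\xi_\lambda^+)^n$. Its image is $\sum_n u_nK_{n\lambda}v^{-n}$, which vanishes only if every $u_n$ does.
\end{proof}

By the proposition, $\pi$ extends to $\bUqg$, with $K_\lambda v^{-1}$ acting on $V_\gamma$ by $q^{(\lambda,\gamma-\lambda)}$. For any $\mu\in\Lambda_\lambda$, the element $K_\mu v^{-1}$ then acts on $V_\gamma$ by $q^{(\mu,\gamma)-(\lambda,\lambda)}$. Setting $\omega(v)=v^{-1}$ extends $\omega$ to an involution of $\bUqg$ which still satisfies \eqref{omega}. From now on,
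\begin{equation*}
\rho:=\pi\circ\omega:\bUqg\to\End(V).
\end{equation*}

\subsection{The matrices \texorpdfstring{$\scL^\pm$}{L+-}}

Let $\bK=\sum_{\mu\in\Lambda_\lambda}\Id_{V_\mu}\otimes K_\mu v^{-1}$, and define $\scL^\pm\in\End(V)\otimes\bUqg$ by
\begin{equation}\label{scL}
\scL^+=\bK^{-1}\cdot(\pi\otimes\omega)(\sR)\quad\text{ and }\quad
\scL^-=(\pi\otimes\omega)(\sR_{21}^{-1})\cdot\bK.
\end{equation}
The component $\scL^\pm_\beta$ has coefficients of degree $\beta$, and is zero unless $\beta\in\msQ_\pm$. By \eqref{R:low}, we have $\scL_0^\pm=\bK^{\mp1}$ and
\begin{equation}\label{scL:low}
\begin{aligned}
(\bK\scL^+)_{\alpha_i}&=(q_i^{-1}-q_i)\,\pi(E_i)\otimes E_i,\\
(\scL^-\bK^{-1})_{-\alpha_i}&=(q_i-q_i^{-1})\,\pi(F_i)\otimes F_i.
\end{aligned}
\end{equation}

\begin{proposition}\label{P:L}
The coefficients of $\scL^+$ and $\scL^-$ generate $\bUqg$. These matrices satisfy $\Delta(\scL^\pm)=\scL^\pm_{[1]}\scL^\pm_{[2]}$, $\varepsilon(\scL^\pm)=I$, and the equations \eqref{RLL}.
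\end{proposition}

\begin{proof}
The first claim follows from $\scL_0^\pm=\bK^{\mp1}$ and \eqref{scL:low}, since $\pi(E_i)$ and $\pi(F_i)$ are nonzero. The counit vanishes in nonzero degrees, so $\varepsilon(\scL^\pm)=I$. For the other claims, set
\begin{equation*}
P=\bK\cdot(\pi\otimes\Id)(\sR)\quad\text{ and }\quad P'=\bK\cdot(\pi\otimes\Id)(\sR_{21}),
\end{equation*}
so that $\scL^+=\omega(P)$ and $\scL^-=\omega(P')^{-1}$. As $\pi(\bK)=\Rd$, we have $\rho(\scL^+)=\mrR$ and $\rho(\scL^-)=\mrR_{21}^{-1}$. The definitions of $\Psi$ and $\bK$ give
\begin{equation*}
(\pi\otimes\Id)(\Psi(z))=\bK^{-1}\,(\pi\otimes\Id)(z)\,\bK\quad\forall\;z\in U_q(\mfg)^{\otimes2}.
\end{equation*}

Now apply $\pi$ to the first tensor factor of the first identity in \eqref{R:cop}, and to the last factor of the second. Multiplying on the left by $\Delta(\bK)=\bK_{[1]}\bK_{[2]}=\bK_{[2]}\bK_{[1]}$, we obtain
\begin{equation*}
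\Delta(P)=P_{[2]}P_{[1]}\quad\text{ and }\quad\Delta(P')=P'_{[1]}P'_{[2]}.
\end{equation*}
By \eqref{omega}, these give the formula for $\Delta(\scL^\pm)$.

In the same way, \eqref{R:int} and its flip give
\begin{equation*}
P\,\Delta_\pi(y)=\Delta_\pi^{\op}(y)\,P\quad\text{ and }\quad P'\,\Delta_\pi^{\op}(y)=\Delta_\pi(y)\,P'
\end{equation*}
for $y\in U_q(\mfg)$. These identities also hold for $y=(K_\lambda v^{-1})^{\pm1}$, because $\pi(y)\otimes y$ commutes with $\End(V)_\beta\otimes\bUqg_{-\beta}$ for each $\beta$. Hence they hold for all $y\in\bUqg$. Put $y=\omega(x)$ and apply $\Id\otimes\omega$. By \eqref{omega}, this turns $\Delta_\pi(y)$ into $\Delta_\rho^{\op}(x)$ and $\Delta_\pi^{\op}(y)$ into $\Delta_\rho(x)$. The result is \eqref{int} for $T^\pm=\scL^\pm$, and Lemma \ref{L:int} yields \eqref{RLL}.
\end{proof}

\section{The quantum algebra \texorpdfstring{$\URg$}{UR-lambda(g)}}\label{sec:URg}

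We next introduce the $R$-matrix algebra. The only part of $\mrL^\pm$ that we shall have to compute is its weight zero component.

\subsection{Definition of \texorpdfstring{$\URg$ and $\Upsilon$}{UR(g) and Upsilon}}

Fix a basis $\{e_a\}$ of $V$ in which $e_a$ has weight $\mu_a$, and let $e_{ab}\in\End(V)_{\mu_a-\mu_b}$ be the matrix units. In this basis, the definition of \cite[\S4.1]{RW} takes the following form.

\begin{definition}\label{D:URg}
The algebra $\URg$ is generated by the coefficients of two matrices $\mrL^\pm=\sum_{a,b}e_{ab}\otimes l_{ab}^\pm$, subject to \eqref{RLL} and the relations
\begin{equation*}
l_{ab}^\pm=0\ \text{ unless }\ \mu_a-\mu_b\in\msQ_\pm,\qquad \mrL_0^+\mrL_0^-=I=\mrL_0^-\mrL_0^+.
\end{equation*}
\end{definition}

Since $\mrR$ preserves the weight spaces of $V\otimes V$, the relations are homogeneous for $\deg l_{ab}^\pm=\mu_a-\mu_b$. Thus $\URg$ is $\msQ$-graded. By Proposition \ref{P:L} and the remarks preceding it, there is a surjective homomorphism of graded algebras
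\begin{equation}\label{Ups}
\Upsilon:\URg\twoheadrightarrow\bUqg,\quad \Upsilon(\mrL^\pm)=\scL^\pm.
\end{equation}

\subsection{The weight zero component}

Put $\Lz=\mrL_0^+$, so that $\mrL_0^-=\Lz^{-1}$. Let $C$ be the subalgebra of $\URg$ generated by the coefficients of $\Lz$ and $\Lz^{-1}$.

\begin{proposition}\label{P:diag}
The algebra $C$ is commutative. It contains invertible elements $\ell_\mu$ $(\mu\in\Lambda_\lambda)$ and $k_i$ $(i\in\mbI)$ such that
\begin{equation}\label{diag}
\Lz=\sum_{\mu\in\Lambda_\lambda}\Id_{V_\mu}\otimes\ell_\mu\quad\text{ and }\quad \ell_\mu=\ell_\lambda k_{\lambda-\mu},
\end{equation}
where $k_\beta=\prod_ik_i^{n_i}$ for $\beta=\sum_in_i\alpha_i$. Moreover,
\begin{equation}\label{comm}
\ell_\mu\, x=q^{-(\mu,\beta)}x\,\ell_\mu\quad\forall\;x\in\URg_\beta.
\end{equation}
\end{proposition}

\begin{proof}
In the relation $\mrR\mrL_1^+\mrL_2^\pm=\mrL_2^\pm\mrL_1^+\mrR$, each matrix has only weights from $\msQ_+$ in the first tensor factor. The part of weight zero in that factor is therefore
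\begin{equation}\label{DLL}
\Rd\,\Lz_1\mrL_2^\pm=\mrL_2^\pm\Lz_1\Rd.
\end{equation}
The operator $\Rd$ is central in $\End(V)_0\otimes\End(V)_0$. Taking weight zero in the second factor as well, we get $\Lz_1\Lz_2=\Lz_2\Lz_1$. So $C$ is commutative.

Next, take the component of weight $(\alpha_i,-\alpha_i)$ in $\mrR\mrL_1^+\mrL_2^+=\mrL_2^+\mrL_1^+\mrR$. Its total weight is zero, so $\mrL^+$ contributes only through $\Lz$. By \eqref{R:low} and \eqref{R:def}, this component says that $\pi(E_i)\otimes\pi(F_i)$ commutes with $\Lz_1\Lz_2$. Equivalently,
\begin{equation*}
\pi(E_i)_1\,\big(\Lz\pi(F_i)\Lz^{-1}\big)_2=\big(\Lz^{-1}\pi(E_i)\Lz\big)_1\,\pi(F_i)_2.
\end{equation*}
Apply to the first factor a linear functional with value $1$ on $\pi(E_i)$. This gives an element $k_i\in C$ such that
\begin{equation*}
\Lz\pi(F_i)\Lz^{-1}=\pi(F_i)\otimes k_i.
\end{equation*}

View $\Lz$ as a $C$-linear operator on $V\otimes C$. As $V_\lambda$ is a line, $\Lz$ multiplies it by some $\ell_\lambda\in C$. Hence $\Lz$ multiplies $F_{i_1}\cdots F_{i_n}V_\lambda$ by $\ell_\lambda k_{i_1}\cdots k_{i_n}$. These subspaces span $V$, which proves \eqref{diag}. Each $\ell_\mu$ is invertible in $C$ because $\Lz$ is invertible over $C$. So is $k_i$, since $k_i=\ell_\mu^{-1}\ell_{\mu-\alpha_i}$ whenever $\mu$ and $\mu-\alpha_i$ are both weights.

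Finally, the entries of \eqref{DLL} now read $q^{(\mu,\mu_a)}\ell_\mu l_{ab}^\pm=q^{(\mu,\mu_b)}l_{ab}^\pm\ell_\mu$. This is \eqref{comm} for the generators of $\URg$, and the general case follows.
\end{proof}

Let $G$ be the abelian group generated by the $\ell_\mu$. It spans $C$, and consists of the elements $\ell_\lambda^nk_\beta$ with $n\in\Z$ and $\beta\in\msQ$. From $\Upsilon(\Lz)=\bK^{-1}$ we get $\Upsilon(\ell_\mu)=K_{-\mu}v$, and therefore
\begin{equation}\label{Ups:G}
\Upsilon(\ell_\lambda^nk_\beta)=K_{\beta-n\lambda}\,v^n.
\end{equation}

\begin{corollary}\label{C:bialg}
The formulas $\Delta(\mrL^\pm)=\mrL^\pm_{[1]}\mrL^\pm_{[2]}$ and $\varepsilon(\mrL^\pm)=I$ make $\URg$ a $\msQ$-graded bialgebra in which $G$ consists of grouplike elements. The map $\Upsilon$ is a bialgebra homomorphism, and it is injective on $C$.
\end{corollary}

\begin{proof}
The matrices $\mrL^\pm_{[1]}\mrL^\pm_{[2]}$ are triangular. They satisfy \eqref{RLL} because $\mrL^\pm_{[1]}$ and $\mrL^\pm_{[2]}$ both do, and the coefficients of the former commute with those of the latter. Their weight zero components $\sum_\mu\Id_{V_\mu}\otimes(\ell_\mu\otimes\ell_\mu)^{\pm1}$ are mutually inverse. So $\Delta$ is well defined, and $\Delta(\ell_\mu)=\ell_\mu\otimes\ell_\mu$. Clearly $\varepsilon$ is well defined, both maps are graded, and the coalgebra axioms hold on generators. By Proposition \ref{P:L}, $\Upsilon$ respects $\Delta$ and $\varepsilon$. The last claim holds because the elements \eqref{Ups:G}, for distinct pairs $(n,\beta)$, are linearly independent.
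\end{proof}

\subsection{Skew-primitive elements}

We also write $\rho$ for the representation $\rho\circ\Upsilon$ of $\URg$. It sends $\mrL^+$ to $\mrR$ and $\mrL^-$ to $\mrR_{21}^{-1}$. By Lemma \ref{L:int}, the identity \eqref{int} therefore holds in $\URg$ with $T^\pm=\mrL^\pm$. This leads to the main step of the proof.

\begin{proposition}\label{P:key}
Let $x\in\Ker(\Upsilon)$ be homogeneous of degree $\beta\neq0$. If
\begin{equation*}
\Delta(x)=g\otimes x+x\otimes h
\end{equation*}
for some $g,h\in G$, then $x=0$.
\end{proposition}

\begin{proof}
Since $\rho(x)=0$, the identity \eqref{int} becomes
\begin{equation}\label{key}
(\rho(g)\otimes x)\,\mrL^\pm=\mrL^\pm\,(\rho(h)\otimes x).
\end{equation}
By \eqref{span}, there is a basis vector $e_a$ whose weight $\mu$ satisfies $(\mu,\beta)\neq0$. Each operator $\rho(\ell_\gamma)=\pi(K_\gamma v^{-1})$ is diagonal and invertible, and hence so are $\rho(g)$ and $\rho(h)$. Let $s,t\in\Q(q)^\times$ be their respective $(a,a)$ entries. By \eqref{diag} and \eqref{comm}, the $(a,a)$ entry of \eqref{key} is
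\begin{equation*}
s\,x\,\ell_\mu^{\pm1}=t\,\ell_\mu^{\pm1}x=t\,q^{\mp(\mu,\beta)}x\,\ell_\mu^{\pm1}.
\end{equation*}
Thus $sx=t\,q^{\mp(\mu,\beta)}x$ for both signs. Subtracting gives $(q^{(\mu,\beta)}-q^{-(\mu,\beta)})\,x=0$, and so $x=0$.
\end{proof}

\section{Identifying \texorpdfstring{$\URg$ and $\bUqg$}{UR(g) and Uq(g)}}\label{sec:iso}

It remains to prove that $\Upsilon$ is injective. We do so first on the positive and negative parts of $\URg$.

\subsection{The subalgebras \texorpdfstring{$N^\pm$}{N+-}}

Consider the matrices $\mbbL^+=\Lz^{-1}\mrL^+$ and $\mbbL^-=\mrL^-\Lz$, whose entries are
\begin{equation*}
n_{ab}^+=\ell_{\mu_a}^{-1}\,l_{ab}^+\quad\text{ and }\quad n_{ab}^-=l_{ab}^-\,\ell_{\mu_b}.
\end{equation*}
Let $N^\pm$ be the subalgebra generated by the $n_{ab}^\pm$. It is graded by $\msQ_\pm$, and $N_0^\pm=\Q(q)$ because $\mbbL_0^\pm=I$. By \eqref{scL},
\begin{equation}\label{Ups:N}
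\Upsilon(\mbbL^+)=(\pi\otimes\omega)(\sR)\quad\text{ and }\quad\Upsilon(\mbbL^-)=(\pi\otimes\omega)(\sR_{21}^{-1}).
\end{equation}
In particular, $\Upsilon(N^\pm)\subset U_q(\mfn^\pm)$.

\begin{proposition}\label{P:halves}
The map $\Upsilon$ is injective on $N^+$ and on $N^-$.
\end{proposition}

\begin{proof}
The elements $\ell_\mu$ are grouplike and $\ell_\mu^{-1}\ell_\gamma=k_{\mu-\gamma}$. Hence
\begin{equation*}
\Delta(n_{ab}^+)=\sum_c n_{ac}^+\otimes k_{\mu_a-\mu_c}n_{cb}^+\quad\text{ and }\quad
\Delta(n_{ab}^-)=\sum_c n_{ac}^-k_{\mu_c-\mu_b}\otimes n_{cb}^-.
\end{equation*}
By \eqref{comm}, elements of $G$ commute with homogeneous elements up to scalars. Taking products, we obtain
\begin{equation}\label{cop:N}
\Delta(N_\beta^+)\subset\bigoplus_{\gamma+\delta=\beta}N_\gamma^+\otimes k_\gamma N_\delta^+
\quad\text{ and }\quad
\Delta(N_\beta^-)\subset\bigoplus_{\gamma+\delta=\beta}N_\gamma^-k_\delta\otimes N_\delta^-.
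\end{equation}

As $\Upsilon$ is graded, it suffices to prove that it is injective on $N_\beta^\pm$ for each $\beta\in\msQ_\pm$. We use induction on the height of $\beta$, the case $\beta=0$ being clear. Let $\beta\neq0$, and let $x\in N_\beta^\pm$ satisfy $\Upsilon(x)=0$. Then $\Upsilon\otimes\Upsilon$ kills $\Delta(x)$, and hence kills each of its components in \eqref{cop:N}. If $\gamma$ and $\delta$ are both nonzero, then $\Upsilon\otimes\Upsilon$ is injective on the corresponding summand, by the inductive hypothesis and the invertibility of $k_\gamma$ and $k_\delta$. So only the components with $\gamma=0$ or $\delta=0$ remain. Since $N_0^\pm=\Q(q)$ and $\varepsilon(N_\beta^\pm)=0$, the counit axiom determines them:
\begin{equation*}
\Delta(x)=
\begin{cases}
1\otimes x+x\otimes k_\beta&\text{ in the case of }N^+,\\
k_\beta\otimes x+x\otimes1&\text{ in the case of }N^-.
\end{cases}
\end{equation*}
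Proposition \ref{P:key} now gives $x=0$.
\end{proof}

\subsection{The isomorphism \texorpdfstring{$\URg\cong\bUqg$}{UR(g)=Uq(g)}}

Together with Proposition \ref{P:pres}, the next result completes the proof of Theorem \ref{T:intro}.

\begin{theorem}\label{T:main}
The bialgebra $\URg$ is a Hopf algebra with $S(\mrL^\pm)=(\mrL^\pm)^{-1}$, and the map $\Upsilon:\URg\to\bUqg$ of \eqref{Ups} is an isomorphism of $\msQ$-graded Hopf algebras.
\end{theorem}

\begin{proof}
The relation $\mrL_2^-\mrL_1^+=\mrR\mrL_1^+\mrL_2^-\mrR^{-1}$ writes each product $l_{cd}^-l_{ab}^+$ as a linear combination of products $l_{a'b'}^+l_{c'd'}^-$. So $\URg$ is spanned by the monomials in which all coefficients of $\mrL^+$ precede all coefficients of $\mrL^-$. In such a monomial, substitute $l_{ab}^+=\ell_{\mu_a}n_{ab}^+$ and $l_{ab}^-=n_{ab}^-\ell_{\mu_b}^{-1}$, and move the factors from $G$ to the middle using \eqref{comm}. This shows that the multiplication map
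\begin{equation*}
m:N^+\otimes C\otimes N^-\to\URg
\end{equation*}
is surjective. The composite $\Upsilon\circ m$ factors as
\begin{align*}
N^+\otimes C\otimes N^-&\xrightarrow{\ \Upsilon^{\otimes3}\ }
U_q(\mfn^+)\otimes\big(U_q^\lambda(\mfh)\otimes\Q(q)[v^{\pm1}]\big)\otimes U_q(\mfn^-)\\
&\longrightarrow U_q^\lambda(\mfg)\otimes\Q(q)[v^{\pm1}].
\end{align*}
The first arrow is injective by Corollary \ref{C:bialg} and Proposition \ref{P:halves}. The second is multiplication, which is bijective by \eqref{TD}. Thus $\Upsilon\circ m$ is injective. Since $m$ is surjective, $\Upsilon$ is injective.

Hence $\Upsilon$ is an isomorphism of graded bialgebras onto the graded Hopf algebra $\bUqg$. It follows that $\URg$ has an antipode $S$ and that $\Upsilon$ preserves it. The antipode axiom gives $S(\mrL^\pm)\mrL^\pm=I=\mrL^\pm S(\mrL^\pm)$.
\end{proof}

\subsection{The inverse of \texorpdfstring{$\Upsilon$}{Upsilon}}

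The description of $\Upsilon^{-1}$ in \cite[Thm.~5.1]{RW} can now be read off.

\begin{corollary}\label{C:inverse}
For each $i\in\mbI$ there are unique $\mathrm{X}_i,\mathrm{Y}_i\in\URg$ such that
\begin{equation*}
\mbbL^+_{\alpha_i}=\pi(E_i)\otimes\mathrm{X}_i\quad\text{ and }\quad\mbbL^-_{-\alpha_i}=\pi(F_i)\otimes\mathrm{Y}_i.
\end{equation*}
The $\mathrm{X}_i$ generate $N^+$, the $\mathrm{Y}_i$ generate $N^-$, and $\Upsilon^{-1}$ is given by
\begin{equation*}
K_i\mapsto k_i,\quad K_\lambda v^{-1}\mapsto\ell_\lambda^{-1},\quad
E_i\mapsto\frac{\mathrm{X}_i}{q_i^{-1}-q_i},\quad F_i\mapsto\frac{\mathrm{Y}_i}{q_i-q_i^{-1}}.
\end{equation*}
\end{corollary}

\begin{proof}
All of the formulas are obtained by applying $\Upsilon^{-1}$ to \eqref{scL:low} and \eqref{Ups:G}. Since $\pi(E_i)$ and $\pi(F_i)$ are nonzero, $\mathrm{X}_i$ and $\mathrm{Y}_i$ are unique and lie in $N^+$ and $N^-$, respectively. They generate these algebras because $\Upsilon$ is injective and, by \eqref{Ups:N}, sends $N^\pm$ into $U_q(\mfn^\pm)$.
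\end{proof}

\begin{thebibliography}{GRW}

\bibitem[DF]{DF} J.~Ding and I.~Frenkel, \emph{Isomorphism of two realizations of quantum affine algebra $U_q(\widehat{\mathfrak{gl}}(n))$}, Comm. Math. Phys. \textbf{156} (1993), no.~2, 277--300.

\bibitem[FRT]{FRT} L.~Faddeev, N.~Reshetikhin and L.~Takhtajan, \emph{Quantization of Lie groups and Lie algebras}, Leningrad Math. J. \textbf{1} (1990), no.~1, 193--225.

\bibitem[GRW]{GRW} S.~Gautam, M.~Rupert and C.~Wendlandt, \emph{The $R$-matrix formalism for quantized enveloping algebras}, 2022, arXiv:2210.06770.

\bibitem[HM]{HM} N.~Hayaishi and K.~Miki, \emph{$L$ operators and Drinfeld's generators}, J. Math. Phys. \textbf{39} (1998), no.~3, 1623--1636.

\bibitem[HT]{HT} K.~Hong and A.~Tsymbaliuk, \emph{Orthosymplectic quantum groups revisited}, SIGMA \textbf{22} (2026), Paper No.~105, arXiv:2604.21785.

\bibitem[Ja]{Ja} J.~C. Jantzen, \emph{Lectures on quantum groups}, Graduate Studies in Mathematics, vol.~6, Amer. Math. Soc., Providence, RI, 1996.

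\bibitem[Ka]{Ka} C.~Kassel, \emph{Quantum groups}, Graduate Texts in Mathematics, vol.~155, Springer, New York, 1995.

\bibitem[KS]{KS} A.~Klimyk and K.~Schm\"udgen, \emph{Quantum groups and their representations}, Springer, Berlin, 1997.

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Introduction to quantum groups}, Modern Birkh\"auser Classics, Birkh\"auser/Springer, New York, 2010.

\bibitem[MM]{MM} J.~Milnor and J.~Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. (2) \textbf{81} (1965), 211--264.

\bibitem[Mo]{Mo} S.~Montgomery, \emph{Hopf algebras and their actions on rings}, CBMS Regional Conference Series in Mathematics, vol.~82, Amer. Math. Soc., Providence, RI, 1993.

\bibitem[RW]{RW} M.~Rupert and C.~Wendlandt, \emph{The $R$-matrix presentation for the rational form of a quantized enveloping algebra}, 2023, arXiv:2306.09971.

\bibitem[Sa]{Sa} N.~Sasaki, \emph{Quantization of Lie group and algebra of $G_2$ type in the Faddeev--Reshetikhin--Takhtajan approach}, J. Math. Phys. \textbf{36} (1995), no.~8, 4476--4488.

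\bibitem[We]{We} C.~Wendlandt, \emph{The $R$-matrix presentation for the Yangian of a simple Lie algebra}, Comm. Math. Phys. \textbf{363} (2018), no.~1, 289--332.

\end{thebibliography}

\end{document}
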